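\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\renewcommand{\O}{\mathrm{O}}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Multiple flag ind-varieties: a short proof]{A short proof of the classification of multiple flag ind-varieties with finitely many orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
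Fresse and Penkov classified the products $\G/\P_1\times\cdots\times\G/\P_\ell$ that have finitely many $\G$-orbits, where $\G$ is $\GL(\infty)$, $\O(\infty)$ or $\Sp(\infty)$ and the $\P_i$ are splitting parabolic subgroups. We give a short proof of their classification. The reduction to finite dimension is done for all $\ell$ at once and uses only linear algebra. One inequality gives the necessary condition on the subgroups. Under that condition, the orbits are in bijection with those of one explicit finite-dimensional multiple flag variety.
\end{abstract}

\keywords{Classical ind-groups; generalized flags; multiple flag varieties}
\subjclass[2020]{14L30; 14M15; 22E65}

\maketitle

\section*{Introduction}

When does a reductive group have finitely many orbits on a product of $\ell$ of its flag varieties? For $\ell=2$ it always does, by the Bruhat decomposition. For $\ell=3$, with one factor a full flag variety, the answer is due to Littelmann \cite{Littelmann} and Stembridge \cite{Stembridge}. For the classical groups, complete lists were found by Magyar, Weyman and Zelevinsky \cite{MWZ1,MWZ2} and by Matsuki \cite{Matsuki1,Matsuki2}.

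For the ind-groups $\G=\GL(\infty)$, $\O(\infty)$, $\Sp(\infty)$, the role of flag varieties is played by the ind-varieties of generalized flags $\G/\P$ of Dimitrov and Penkov \cite{DP}. Fresse and Penkov \cite{FP} answered the question in this setting. They showed that finiteness forces all the parabolic subgroups to be \emph{semilarge}, and all but at most one to be \emph{large}. This condition is sufficient for $\ell=2$. For $\ell=3$ the problem reduces to the finite-dimensional lists, and for $\ell\geq4$ the number of orbits is infinite.

We prove all these results from three elementary statements. Here is how they compare with the proof in \cite{FP}, which is the only earlier proof we know of.

The first statement is a lower bound for the number of orbits on a product of two factors (Proposition \ref{P-bound}). We obtain it by counting the values of one integer invariant, built from the classical relative dimension of commensurable subspaces. It replaces the case analysis and the successive modifications of subspaces in \cite[Section 5]{FP}.

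The second says that every orbit meets one fixed finite-dimensional subvariety (Lemma \ref{L-onto}). The idea is that all the large flags together involve a bounded number of vectors and linear forms, and a Levi subgroup of the remaining parabolic subgroup moves these simultaneously into a fixed finite-dimensional space. For vectors alone, this use of a Levi subgroup appears in \cite[Lemma 7.2]{FP}. Moving everything at once removes both the double coset count for $\ell=2$ and the analysis of stabilizers for $\ell=3$ in \cite[Sections 6 and 7]{FP}.

The third says that distinct finite-dimensional orbits stay distinct in the limit (Lemma \ref{L-into}). This is \cite[Lemma 4.2]{FP}. We prove it with a Schur complement, a standard device in cancellation theorems for modules (compare \cite{Evans}), followed by the square root argument of \cite[Proposition 2.1]{MWZ2}. In type (A) one could also use the Krull--Schmidt theorem, as in \cite[Section 3.1]{MWZ1} and \cite[Section 2]{FN}.

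Besides the description of splitting parabolic subgroups by flags, we use Witt's theorem and the Bruhat decomposition. As in \cite{FP}, the explicit table for $\ell=3$ is read off from the finite-dimensional lists. We use those lists for nothing else.

\section{Statement of main results}

\subsection{Classical ind-groups}
All vector spaces are complex. Fix a space $V$ of countably infinite dimension and a countable-dimensional subspace $V_*\subset V^*$ separating the points of $V$. The group $\GL(\infty)$ consists of the automorphisms of $V$ of the form
\[
v\mapsto v+\phi_1(v)v_1+\cdots+\phi_s(v)v_s\qquad(v_j\in V,\ \phi_j\in V_*).
\]
In \emph{type (A)} we put $\G=\GL(\infty)$. In \emph{type (BCD)} the space $V$ carries a nondegenerate symmetric or alternating form $\omega$, we have $V_*=\{\omega(v,\cdot):v\in V\}$, and $\G$ is the subgroup $\O(\infty)$ or $\Sp(\infty)$ of isometries in $\GL(\infty)$.

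A basis $E$ of $V$ is \emph{admissible} if its coordinate forms span $V_*$. In type (BCD) it must also carry an involution $e\mapsto e^*$, fixing at most one vector, such that $\omega(e,f)\neq0$ exactly when $f=e^*$. A \emph{filtration} of $E$ is an increasing sequence of finite subsets $E_n$ with union $E$, stable under the involution in type (BCD). We write
\[
V_n=\spn{E_n},\qquad V'_n=\spn{E\setminus E_n}.
\]
Let $\G(n)$ be the general linear group of $V_n$ in type (A), and its isometry group in type (BCD), acting trivially on $V'_n$. For every admissible basis and filtration,
\begin{equation}\label{finite-support}
\parbox{0.8\textwidth}{any given $v\in V$ lies in $V_n$, and any given $\phi\in V_*$ vanishes on $V'_n$, for all large $n$.}
\end{equation}
In particular $\G=\bigcup_n\G(n)$.

\subsection{Flags and splitting parabolic subgroups}
A chain of subspaces of $V$ is \emph{$E$-compatible} if each member is spanned by a subset of $E$. By a \emph{flag} we mean a chain, possibly infinite, which contains $0$ and $V$, is $E$-compatible for some admissible basis $E$, and in type (BCD) is stable under $F\mapsto F^\perp$. In that type $F^\perp=\spn{e\in E:e^*\notin F}$ for every member $F$. Hence $F^{\perp\perp}=F$ and $\dim F^\perp=\codim F$. Since $F$ and $F^\perp$ are comparable, one of them is isotropic.

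The \emph{splitting parabolic subgroups} of $\G$ are the stabilizers
\[
\P=\{g\in\G:gF=F\mbox{ for all }F\in\Ff\}
\]
of flags $\Ff$. This is their description by generalized flags from \cite{DP}, which is also the one used throughout \cite{FP}, and we take it as the definition. The further axioms of a generalized flag will not be needed. We identify $\G/\P$ with the set of families $g\Ff=(gF)_{F\in\Ff}$, $g\in\G$.

\begin{definition}[{\cite{FP}}]
A flag and its stabilizer are \emph{semilarge} if the flag has finitely many members. They are \emph{large} if in addition every member has finite dimension or finite codimension.
\end{definition}

The \emph{shape} of a semilarge flag $0=F_0\subsetneq\cdots\subsetneq F_q=V$ is the sequence $(\dim F_k/F_{k-1})_{k=1}^q$. For its stabilizer $\P$ we put $|\P|=q$, and we let $\Lambda(\P)$ be the shape sorted in nonincreasing order, with exponents denoting repetitions.

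\subsection{Main results}
Let $\ell\geq2$, let $\P_1,\ldots,\P_\ell\subsetneq\G$ be the stabilizers of flags $\Ff_1,\ldots,\Ff_\ell$, and let $\G$ act diagonally on
\[
\X=\G/\P_1\times\cdots\times\G/\P_\ell.
\]
The flags are not assumed to be compatible with a common basis. Consider the condition
\begin{equation}\label{star}
\mbox{all $\P_i$ are semilarge, and at most one of them is not large.}\tag{$*$}
\end{equation}
If \eqref{star} holds, Lemma \ref{L-large} below lets us replace the flags by $\G$-conjugates which are compatible with one admissible basis $E$. This does not change $\X$. A filtration of $E$ then exhausts $\X$ by the finite-dimensional multiple flag varieties
\[
\X(n)=\prod_{i=1}^\ell\G(n)\Ff_i\cong\prod_{i=1}^\ell\G(n)/(\P_i\cap\G(n)).
\]
The following criterion holds however these choices are made.

\begin{theorem}\label{T-criterion}
The set $\X/\G$ is finite if and only if \eqref{star} holds and $\X(n)/\G(n)$ is finite for every $n$.
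\end{theorem}

\begin{theorem}\label{T-list}
{\rm (a)} For $\ell=2$, the set $\X/\G$ is finite if and only if \eqref{star} holds.

{\rm (b)} For $\ell=3$, it is finite if and only if \eqref{star} holds and some permutation of $(\P_1,\P_2,\P_3)$ satisfies a row of Table \ref{table}.

{\rm (c)} For $\ell\geq4$, it is infinite.
\end{theorem}

\begin{table}[ht]
{\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
$\G$ & $\P_1$ & $\P_2$ & $\P_3$\\
\hline\hline
$\GL(\infty)$ & $|\P_1|=2$ & $|\P_2|=2$ & any\\ \cline{2-4}
 & $|\P_1|=2$ & $|\P_2|=3$ & $|\P_3|\in\{3,4,5\}$\\ \cline{2-4}
 & $(\infty,2)$ & $|\P_2|=3$ & any\\ \cline{2-4}
 & $|\P_1|=2$ & $|\P_2|=3$, $1\in\Lambda(\P_2)$ & any\\ \cline{2-4}
 & $(\infty,1)$ & any & any\\
\hline\hline
$\Sp(\infty)$ & $|\P_1|=2$ & $|\P_2|=3$ & $|\P_3|\in\{3,5\}$\\ \cline{2-4}
 & $(\infty,1^2)$ & $|\P_2|\leq3$ & any\\
\hline\hline
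$\O(\infty)$ & $(\infty,1^2)$ & $|\P_2|\leq4$ & any\\ \cline{2-4}
 & $|\P_1|=2$ & $(\infty,b^2)$, $b\leq3$, or $(\infty,1^4)$ & any\\ \cline{2-4}
 & $|\P_1|=2$ & $|\P_2|=3$ & $|\P_3|\in\{3,5\}$\\ \cline{2-4}
 & $|\P_1|=2$ & $|\P_2|=3$ & $(\infty,c^2,1^4)$ or $(\infty,1^8)$\\ \cline{2-4}
 & $(\infty,\infty,1)$ & $|\P_2|=3$ & $|\P_3|\in\{3,5\}$\\
\hline
\end{tabular}}
\medskip
\caption{Triples with finitely many orbits, among those satisfying $(*)$. A list in column $\P_i$ is the value of $\Lambda(\P_i)$, and $b,c$ are positive integers.}
\label{table}
\end{table}

Together these two theorems are Theorems 1.4, 1.6 and 1.7 of \cite{FP}. Our table has fewer rows than the one there because \eqref{star} is imposed separately.

Section \ref{S-prelim} contains two preliminary lemmas. Section \ref{S-key} compares the orbits on $\X(n)$ and on $\X$, and Section \ref{S-bound} gives the lower bound. The theorems are deduced in Section \ref{S-proofs}, and the table is read off in Appendix \ref{appendix}.

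\section{Preliminaries on large flags and linear algebra}\label{S-prelim}

Witt's theorem says that, in a finite-dimensional space with a nondegenerate symmetric or alternating form, any isometry between two subspaces extends to the whole space. In particular, the isometry group is transitive on chains of isotropic subspaces of given dimensions.

Fix an admissible basis $E$ and a filtration. Let $\Ff$ be a large flag, not necessarily $E$-compatible. Denote by $\Ff^-$ its largest member of finite dimension and by $\Ff^+$ its smallest member of finite codimension. In type (BCD) we have $\Ff^+=(\Ff^-)^\perp$. We say that $\Ff$ is \emph{supported on $V_n$} if
\[
\Ff^-\subset V_n\quad\mbox{and}\quad\Ff^+\supset V'_n.
\]
The next lemma is essentially one implication of \cite[Proposition 3.1]{FP}.

\begin{lemma}\label{L-large}
Every large flag is supported on $V_n$ for all large $n$. Two large flags of the same shape which are supported on $V_n$ are $\G(n)$-conjugate. Consequently, a large flag is $\G$-conjugate to every $E$-compatible flag of the same shape, and such flags exist.
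\end{lemma}

\begin{proof}
The space $\Ff^+$ is the common kernel of finitely many coordinate forms of some admissible basis. These lie in $V_*$, so \eqref{finite-support} gives the first claim.

If $\Ff$ is supported on $V_n$, each member $F$ equals $F\cap V_n$ or $(F\cap V_n)\oplus V'_n$. The shape determines which case occurs, and it determines $\dim F\cap V_n$. In type (A) the second claim follows, since $\GL(V_n)$ is transitive on chains of given dimensions. In type (BCD) the flag is determined by its finite-dimensional members. These are isotropic subspaces of $V_n$, so Witt's theorem applies.

Finally, $E$ contains infinitely many vectors, and in type (BCD) infinitely many pairs $\{e,e^*\}$. So the shape of any large flag is realized by coordinate subspaces.
\end{proof}

\begin{lemma}\label{L-linear}
Let $Z=Y\oplus Y'$ be finite dimensional and let $S,K\subset Z$ be subspaces.
\begin{itemize}
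\item[\rm (a)] If $\dim S+\dim Z/K\leq\dim Y$, then some $p\in\GL(Z)$ satisfies $pS\subset Y$ and $pK\supset Y'$.
\item[\rm (b)] Let $Z$ carry a symmetric or alternating form which is nondegenerate on $Z$ and on $Y$. If $2\dim S\leq\dim Y$, then some isometry $p$ of $Z$ satisfies $pS\subset Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $\dim K-\dim S\geq\dim Y'$, there is a subspace $T'\subset K$ with $\dim T'=\dim Y'$ and $T'\cap S=0$. Extend $S$ to a complement $T$ of $T'$ in $Z$, and let $p$ map $T$ onto $Y$ and $T'$ onto $Y'$.

(b) By adjoining vectors dual to a basis of its radical, enlarge $S$ to a nondegenerate subspace of dimension at most $2\dim S$. Over $\C$ this subspace is isometric to a subspace of $Y$. Apply Witt's theorem.
\end{proof}

\section{Exhaustion of $\X$ and two key lemmas}\label{S-key}

In this section $\Ff_1,\ldots,\Ff_{\ell-1}$ are large, $\Ff_\ell$ is semilarge, and all of them are $E$-compatible.

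\subsection{Distinct orbits stay distinct}

\begin{lemma}\label{L-into}
The map $\X(n)/\G(n)\to\X/\G$ is injective for every $n$.
\end{lemma}

\begin{proof}
Let $x,x'\in\X(n)$ and $gx=x'$, with $g\in\G(m)$ and $m\geq n$. Write $V_m=V_n\oplus W$, where $W=\spn{E_m\setminus E_n}$. Let $(F_\alpha)$ be the list of the members of all the flags $\Ff_i$, and put $C_\alpha=F_\alpha\cap W$. The corresponding members of $x$ and $x'$ meet $V_m$ in subspaces $M_\alpha\oplus C_\alpha$ and $M'_\alpha\oplus C_\alpha$, where $M_\alpha,M'_\alpha\subset V_n$ have equal dimensions. In block form,
\[
g|_{V_m}=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad
aM_\alpha+bC_\alpha\subset M'_\alpha,\quad cM_\alpha+dC_\alpha\subset C_\alpha.
\]
The polynomials $\det\left(\begin{smallmatrix}a&b\\c&d+t\end{smallmatrix}\right)$ and $\det(d+t)$ in $t$ are nonzero: the first does not vanish at $0$, and the second is monic. Choose $t\in\C$ at which neither vanishes. The Schur complement
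\[
h=a-b(d+t)^{-1}c
\]
is invertible, as its determinant is the quotient of these two numbers. Since $(d+t)^{-1}$ preserves $C_\alpha$, we get $hM_\alpha=M'_\alpha$ for all $\alpha$. This settles type (A).

In type (BCD), let $h^*$ be the adjoint of $h$ on $V_n$. For each $\alpha$ there is $\beta$ such that $M_\beta$ and $M'_\beta$ are the orthogonals in $V_n$ of $M_\alpha$ and $M'_\alpha$. Thus $hM_\beta=M'_\beta$ gives $h^*M'_\alpha=M_\alpha$, and $h^*h$ preserves every $M_\alpha$. Being invertible, $h^*h$ has a square root $s$ which is a polynomial in $h^*h$. Then $s^*=s$, and $s$ preserves every $M_\alpha$. So $hs^{-1}$ is an isometry of $V_n$, and it takes $x$ to $x'$.
\end{proof}

\subsection{Every orbit meets a fixed $\X(n)$}
Write $\Ff_\ell=\{F_0\subsetneq\cdots\subsetneq F_q\}$. Partition $E$ into the blocks $D_k=E\cap(F_k\setminus F_{k-1})$, $1\leq k\leq q$, and put
\[
r=\sum_{i<\ell}\big(\dim\Ff_i^-+\codim\Ff_i^+\big).
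\]

\begin{lemma}\label{L-onto}
Take $n$ so large that $\Ff_1,\ldots,\Ff_{\ell-1}$ are supported on $V_n$, and that for each $k$ the set $E_n$ contains either all of $D_k$ or at least $r$ of its elements. Then every $\G$-orbit in $\X$ meets $\X(n)$.
\end{lemma}

\begin{proof}
Every orbit contains a point of the form $(\Gg_1,\ldots,\Gg_{\ell-1},\Ff_\ell)$. Put $S=\sum_i\Gg_i^-$ and $K=\bigcap_i\Gg_i^+$, so that $\dim S+\codim K\leq r$. It is enough to find $p\in\P_\ell$ with
\begin{equation}\label{goal}
pS\subset V_n\quad\mbox{and}\quad pK\supset V'_n.
\end{equation}
Indeed, each $p\Gg_i$ is then supported on $V_n$, so it lies in $\G(n)\Ff_i$ by Lemma \ref{L-large}.

By the same lemma there is $m\geq n$ with $S\subset V_m$ and $K\supset V'_m$. We have $V_m=\bigoplus_kZ_k$, where
\[
Z_k=Y_k\oplus Y'_k,\quad Y_k=\spn{D_k\cap E_n},\quad Y'_k=\spn{D_k\cap(E_m\setminus E_n)}.
\]
Let $S_k$ be the projection of $S$ to $Z_k$, and let $K_k=K\cap Z_k$. Then $\dim S_k+\dim Z_k/K_k\leq r$. There is $p_k\in\GL(Z_k)$ with
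\begin{equation}\label{block}
p_kS_k\subset Y_k\quad\mbox{and}\quad p_kK_k\supset Y'_k.
\end{equation}
This is trivial if $Y'_k=0$, and otherwise $\dim Y_k\geq r$ and Lemma \ref{L-linear}(a) applies. The map $p=p_1\oplus\cdots\oplus p_q\oplus\mathrm{id}_{V'_m}$ preserves $\Ff_\ell$ and satisfies \eqref{goal}. This settles type (A).

In type (BCD) we have $K=S^\perp$, so it suffices to choose the $p_k$ such that $p$ is an isometry and $p_kS_k\subset Y_k$ for all $k$. Put $\bar k=q+1-k$. Since $F_k^\perp=F_{q-k}$, the involution of $E$ maps $D_k$ onto $D_{\bar k}$. Thus $Z_k$ is dual to $Z_{\bar k}$ and orthogonal to $Z_j$ for $j\neq\bar k$.

For $k<\bar k$, keep $p_k$ as in \eqref{block} and let $p_{\bar k}$ be its contragredient. As $S_{\bar k}$ is orthogonal to $K_k$, the subspace $p_{\bar k}S_{\bar k}$ of $Z_{\bar k}$ is orthogonal to $p_kK_k\supset Y'_k$. Hence it lies in $Y_{\bar k}$. For $k=\bar k$, note that $2\dim S_k\leq\dim S+\codim K\leq r$. So we may take the isometry $p_k$ given by Lemma \ref{L-linear}(b), or the identity if $Y'_k=0$.
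\end{proof}

The two lemmas give the following, whether or not the number of orbits is finite.

\begin{corollary}\label{C-stable}
For $n$ as in Lemma \ref{L-onto}, the map $\X(n)/\G(n)\to\X/\G$ is bijective.
\end{corollary}

\section{A lower bound for the number of orbits}\label{S-bound}

Here $\Ff_1$ and $\Ff_2$ are arbitrary flags. For a subspace $A$ of a space $U$, put
\[
\delta_U(A)=\min(\dim A,\dim U/A)\in\{0,1,2,\ldots,\infty\},
\]
and write $\delta=\delta_V$. Note that $\delta_U(A)\geq\delta_W(A\cap W)$ for every subspace $W\subset U$.

\begin{proposition}\label{P-bound}
Let $B\in\Ff_2$. The number of $\G$-orbits on $\G/\P_1\times\G/\P_2$ is at least
\[
1+\sum_{A\in\Ff_1}\min\big(\delta(A),\delta(B)\big).
\]
In type {\rm (BCD)}, $B$ is assumed isotropic and the sum is restricted to isotropic $A$.
\end{proposition}

\begin{proof}
Fix an integer $k\geq1$ and finitely many of the subspaces in the sum, $A_1\subsetneq\cdots\subsetneq A_q$. It suffices to find $1+\sum_j\min(k,\delta(A_j),\delta(B))$ orbits.

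Take an admissible basis with which $\Ff_2$ is compatible, and a filtration. For an integer $n$ to be chosen in Step 2, put
\[
C=B\cap V'_n,\qquad\hat A_j=(A_j+C)\cap V_n.
\]
The $\hat A_j$ form a chain in $V_n$. In type (BCD) they are isotropic. Indeed, if $u,u'\in V_n$ and $c,c'\in C$ are such that $u+c,u'+c'\in A_j$, then $0=\omega(u+c,u'+c')=\omega(u,u')$.

\smallskip\noindent
\emph{Step 1: an invariant.} For $g\in\G(n)$ we have $gB=M\oplus C$ with $M=g(B\cap V_n)$. We claim that
\[
\sigma(M)=\sum_j\dim(\hat A_j\cap M)
\]
depends only on the $\G$-orbit of $(\Ff_1,g\Ff_2)$.

The projection onto $V_n$ along $V'_n$ induces an isomorphism
\begin{equation}\label{quotient}
(A_j\cap gB)/(A_j\cap C)\cong\hat A_j\cap M.
\end{equation}
Suppose that $g'\in\G(n)$ gives the same orbit, so that $pgB=g'B$ for some $p\in\P_1$. Then $p$ maps $A_j\cap gB$ onto $A_j\cap g'B$. As $p-1$ has finite rank, $p$ fixes pointwise a subspace $L$ of finite codimension in $A_j\cap C$. So $L$ has the same finite codimension in $A_j\cap gB$ and in $A_j\cap g'B$. Subtracting $\dim(A_j\cap C)/L$, we see that the dimension in \eqref{quotient} is the same for $g$ and $g'$. This proves the claim.

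\smallskip\noindent
\emph{Step 2: the choice of $n$.} Take a finite-dimensional subspace $W\subset V$ so large that the $A_j\cap W$ are distinct and
\[
\delta_W(F\cap W)\geq\min(k,\delta(F))\quad\mbox{for }F\in\{A_1,\ldots,A_q,B\}.
\]
Each $A_j$ is the common kernel of some coordinate forms of an admissible basis, and finitely many of these cut out $A_j\cap W$ in $W$. By \eqref{finite-support}, we can choose $n$ such that $W\subset V_n$ and all these finitely many forms vanish on $V'_n$. The forms chosen for $A_j$ then vanish on $\hat A_j$, so $\hat A_j\cap W=A_j\cap W$.

Put $N=\dim V_n$, $a_j=\dim\hat A_j$ and $b=\dim(B\cap V_n)$. It follows that $a_1<\cdots<a_q$ and
\begin{equation}\label{big}
\min(a_j,N-a_j,b,N-b)\geq\min(k,\delta(A_j),\delta(B)).
\end{equation}

\smallskip\noindent
\emph{Step 3: the values of $\sigma$.} Write $[a]=\{1,\ldots,a\}$. Choose a basis $u_1,\ldots,u_N$ of $V_n$ with $\hat A_j=\spn{u_i:i\in[a_j]}$ for all $j$. In type (BCD) the numbers $a_j$ and $b$ are at most $\nu=\lfloor N/2\rfloor$, and by Witt's theorem we may require that $\omega(u_i,u_{i'})\neq0$ only for $i+i'=N+1$.

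Let $w_0$ be the permutation $i\mapsto N+1-i$. In type (A), let $\Gamma$ be the symmetric group on $[N]$, with generators $s_t=(t,t+1)$. In type (BCD), let $\Gamma$ be the centralizer of $w_0$, with its usual generators
\[
s_t=(t,t+1)(N-t,N+1-t)\quad(1\leq t<\nu),\qquad s_\nu=(\nu,N+1-\nu).
\]
For $w\in\Gamma$, the space $M_w=\spn{u_i:i\in w[b]}$ has dimension $b$ and is isotropic in type (BCD). So it is $\G(n)$-conjugate to $B\cap V_n$, and
\[
\sigma(M_w)=\sum_j\big|\,w[b]\cap[a_j]\,\big|.
\]
The generator $s_t$ preserves $[a_j]$ unless $t=a_j$, in which case it replaces one element. Since the $a_j$ are distinct, $|\sigma(M_{s_tw})-\sigma(M_w)|\leq1$. Passing from $1$ to $w_0$ one generator at a time, we see that $\sigma$ takes every integer value between $\sigma(M_{w_0})$ and $\sigma(M_1)$. Moreover,
\begin{align*}
\sigma(M_1)-\sigma(M_{w_0})&=\sum_j\big(\min(a_j,b)-\max(0,a_j+b-N)\big)\\
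&=\sum_j\min(a_j,N-a_j,b,N-b).
\end{align*}
By Step 1 and \eqref{big}, this gives the required number of orbits.
\end{proof}

\section{Proof of Theorems \ref{T-criterion} and \ref{T-list}}\label{S-proofs}

\begin{proof}[Proof of Theorem \ref{T-criterion}]
Suppose that $\X/\G$ is finite. Then the product of any two factors has finitely many orbits, so the sum in Proposition \ref{P-bound} is finite for every pair $(\Ff_i,\Ff_j)$ with $i\neq j$. In type (BCD) the restriction to isotropic members loses nothing, because one of $F,F^\perp$ is isotropic and $\delta(F)=\delta(F^\perp)$.

Since $\P_j\neq\G$, there is $B\in\Ff_j$ with $\delta(B)\geq1$. Every term of the sum with $A\neq0,V$ is then positive, so $\Ff_i$ is semilarge. If neither $\Ff_i$ nor $\Ff_j$ were large, we could choose $A$ and $B$ with $\delta(A)=\delta(B)=\infty$, and one term would be infinite. Thus \eqref{star} holds. By Lemma \ref{L-into}, every $\X(n)/\G(n)$ is finite.

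The converse follows from Lemma \ref{L-onto}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-list}]
Part (a) follows from Theorem \ref{T-criterion} and the Bruhat decomposition for the identity component of $\G(n)$. Part (b) follows from Theorem \ref{T-criterion} and the finite-dimensional lists, as shown in Appendix \ref{appendix}.

For (c) we pass to a space of dimension $2$ or $4$, as is done for finite-dimensional groups in \cite[Section 3.2]{MWZ1} and \cite[Section 3.1]{Matsuki2}. By projection we may assume that $\ell=4$. By Theorem \ref{T-criterion} we may assume that $\Ff_1,\Ff_2,\Ff_3$ are large and $\Ff_4$ is semilarge. Let $\Ff_4$ be $E$-compatible. Lemma \ref{L-large} lets us replace the first three flags by any $E$-compatible flags of the same shapes. We choose them, and the first term $E_1$ of the filtration, so that $\X(1)/\G(1)$ is infinite.

In type (A), take $E_1=\{e,f\}$ such that some member of $\Ff_4$ contains $e$ but not $f$. Choose $\Ff_1,\Ff_2,\Ff_3$ with the same property. Then $\X(1)=(\mathbb{P}^1)^4$, and the cross-ratio distinguishes infinitely many $\GL_2$-orbits.

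In type (BCD), take a four-element set $E_1=\{e,e^*,f,f^*\}$ with $e$ in an isotropic member of $\Ff_4$. For $i\leq3$, choose $\Ff_i$ with $e\in\Ff_i^-$ and $f,f^*\notin\Ff_i^-$. Each of the first three factors of $\X(1)$ is then the variety of isotropic lines in $V_1$. The fourth maps onto the variety of isotropic lines or that of isotropic planes. Hence $\dim\X(1)\geq3\cdot2+1>6=\dim\O_4$ in the orthogonal case, and $\dim\X(1)\geq4\cdot3>10=\dim\Sp_4$ in the symplectic case.
\end{proof}

\appendix

\section{Derivation of Table \ref{table}}\label{appendix}

Let $\ell=3$ and assume \eqref{star}. Put $N=\dim V_n$. Let $\lambda_i$ be the sorted list of nonzero dimension jumps of the chain $(F\cap V_n)_{F\in\Ff_i}$, and let $m_i$ be its length. For large $n$ we have $m_i=|\P_i|\geq2$, and $\lambda_i$ is obtained from $\Lambda(\P_i)$ by replacing each $\infty$ by a number that tends to infinity with $n$. By Corollary \ref{C-stable}, we only need to decide whether $\X(n)/\G(n)$ is finite for large $n$. All conditions below are understood up to permutation of the three factors.

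\subsection{$\G=\GL(\infty)$}
By \cite[Theorem 2.2]{MWZ1}, the set $\X(n)/\G(n)$ is finite exactly when $m_1=2$ and one of the following holds:
\begin{itemize}
\item $m_2=2$;
\item $m_2=3$, and $m_3\in\{3,4,5\}$ or $\min\lambda_1=2$ or $\min\lambda_2=1$;
\item $\min\lambda_1=1$.
\end{itemize}
For large $n$ these are the five rows for $\GL(\infty)$.

\subsection{$\G=\Sp(\infty)$}
By \cite[Theorem 1.2]{MWZ2}, the set $\X(n)/\G(n)$ is finite exactly when one of the following holds:
\begin{itemize}
\item $m_1=m_2=2$;
\item $m_1=2$, $m_2=3$ and $m_3\in\{3,4,5\}$;
\item $\lambda_1=(N-2,1,1)$ and $m_2\leq3$.
\end{itemize}
If $m_i$ is even, $\Ff_i$ has a member equal to its own orthogonal, so it is not large. Thus at most one $m_i$ is even, which leaves the two rows for $\Sp(\infty)$.

\subsection{$\G=\O(\infty)$}
Let $\mathbf a,\mathbf b,\mathbf c$ be the sequences of nonzero dimension jumps along the isotropic members of the three chains in $V_n$, and put $\nu=\lfloor N/2\rfloor$. For a large flag, the sequence does not depend on $n$ once $n$ is large, and $\Lambda$ consists of $\infty$ and two copies of each of its terms. So for large $n$, at most one of the three sequences has sum $\geq\nu-1$. The parity of $N$ is also eventually constant.

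Let $N=2\nu+1$. By \cite[Proposition 1.3 and Theorem 1.6]{Matsuki1}, the set $\X(n)/\G(n)$ is finite exactly when $\mathbf b$ has one term and one of the following holds:
\begin{itemize}
\item $\mathbf a=\mathbf b=(\nu)$;
\item $\mathbf a=(1)$;
\item $\mathbf a=(\nu)$ and $\mathbf c$ has at most two terms.
\end{itemize}
The first case is excluded for large $n$. A sequence with $p$ terms corresponds to $|\P|=2p+1$, and $(\nu)$ corresponds to $\Lambda=(\infty,\infty,1)$. So the other two cases give the first and last rows for $\O(\infty)$. The remaining rows cannot occur for odd $N$, since all $|\P_i|$ are odd.

Let $N=2\nu$ with $\nu\geq4$. By \cite[Propositions 1.3--1.5 and Theorem 1.7]{Matsuki2}, the set $\X(n)/\G(n)$ is finite exactly when one of the following holds:
\begin{itemize}
\item $\mathbf a=(1)$, and $\mathbf b$ has one term or is of the form $(k,\nu-k)$;
\item $\mathbf a=(\nu)$, and $\mathbf b$ is one of $(1)$, $(2)$, $(3)$, $(1,1)$, $(\nu-1)$, $(\nu)$, $(1,\nu-1)$, $(\nu-1,1)$;
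\item $\mathbf a=(\nu)$, $\mathbf b$ has one term, and $\mathbf c$ has at most two terms or is a rearrangement of $(1,1,k)$, $(1,1,1,1)$, $(1,k,\nu-k-1)$ or $(1,1,1,\nu-3)$.
\end{itemize}
The condition on $\mathbf b$ in the first case means $|\P_2|\leq4$, which gives the first row. In the other two cases $\mathbf a=(\nu)$ means $|\P_1|=2$, and it excludes the choices of $\mathbf b$ and $\mathbf c$ with sum $\geq\nu-1$. The choices that remain give the second, third and fourth rows. The last row cannot occur for even $N$, since $\Lambda=(\infty,\infty,1)$ forces $N$ to be odd. This completes the proof of Theorem \ref{T-list}(b).

\end{document}
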